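\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][]{\par\noindent\textbf{Proof#1:} }{\hfill$\Box$\par\medskip}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\maj}[1]{\mathsf{MAJ}_{#1}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Coin flipping in a mirror: A short proof of the structure of optimal protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
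We revisit the problem in which $k$ parties, each holding a noisy copy of one random string, try to output the same fair bit without communicating. Mossel and O'Donnell proved that in every optimal protocol the parties use a common function, and that this function is left-monotone up to a symmetry of the cube. We give a short proof of this theorem, for balanced and for antisymmetric protocols. The proof compares an optimal function with its mirror image, and needs no sequence of shifts.

We also give short proofs of the four other theorems of their paper. In particular, a union bound shows that majority on $O(\log k)$ bits succeeds with probability inverse-polynomial in $k$.
\end{abstract}

\section{Introduction}

Suppose that a uniformly random $n$-bit string is broadcast to $k$ parties, and that each bit reaches each party flipped with probability $\eps$. Every party turns what it received into one bit, using a balanced function fixed in advance. Which functions make it most likely that all $k$ bits coincide?

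Mossel and O'Donnell \cite{MO05} posed this question, with motivation from cryptography, coding and noise sensitivity. They answered it for $k=2,3$ and in several limits. They also proved one theorem that holds for all values of the parameters: optimal parties use the same function, and this function is left-monotone. This structure theorem underlies their computer search for optimal protocols, and it is our main subject.

The known route to results of this kind is shifting. One improves a function coordinate by coordinate, and then pair by pair, until the process stops. To learn about \emph{every} optimizer, one must also follow the cases of equality through the process. We argue directly instead. An optimal function and its mirror image are equally good. If their graphs crossed on one side of the mirror, we could exchange pieces between them and obtain two functions with a larger total success probability. So they do not cross, and one expectation tells us which lies on top.

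\subsection{Definitions and notation}

We write $-1$ and $1$ for the bits $0$ and $1$, and $\ip{\cdot}{\cdot}$ for the inner product of $\R^n$. Throughout, $n\ge1$, $0<\eps<1/2$ and $\rho=1-2\eps$. We assume $k\ge2$, since with one party every protocol is optimal.

\begin{definition}\
\begin{itemize}
\item {\bf The model.} The source $x$ is uniform on $\bits^n$. Party $i$ receives $y^i$, obtained by negating each coordinate of $x$ with probability $\eps$. All these negations are independent.
\item {\bf Protocols.} A function $f:\bits^n\to\bits$ is \emph{balanced} if $\E[f]=0$, and \emph{antisymmetric} if $f(-x)=-f(x)$ for all $x$. These classes are denoted $\B_n$ and $\A_n$. A \emph{protocol} is a tuple $(f_1,\ldots,f_k)$ from $\B_n$. Its success probability is
\[
\p(f_1,\ldots,f_k)=\P[f_1(y^1)=\cdots=f_k(y^k)],
\]
and we abbreviate $\p(f,\ldots,f)$ to $\p_k(f)$.
\item {\bf Symmetries.} A \emph{symmetry} is a linear map $\pi$ that permutes the coordinates and negates some of them (written $\pi_S$ in \cite{MO05}). Composing every $f_i$ with $\pi$ preserves $\B_n$, $\A_n$ and the success probability.
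\item {\bf Left-monotone functions.} We write $x\preceq_L y$ if $x_1+\cdots+x_m\le y_1+\cdots+y_m$ for all $m\le n$. A function $f$ is \emph{left-monotone} if $x\preceq_L y$ implies $f(x)\le f(y)$.
\item {\bf Majorities.} For odd $r\le n$, let $\maj{r}(x)=\sgn(x_1+\cdots+x_r)$. The functions $\pm x_i$ are called \emph{dictators}.
\end{itemize}
\end{definition}

A party receives $y$ from the source $x$ with probability $K(x,y)=\eps^d(1-\eps)^{n-d}$, where $d=(n-\ip xy)/2$ is the Hamming distance. Thus $K(x,y)$ is a strictly increasing function of $\ip xy$. The noise operator is $Tf(x)=\sum_yK(x,y)f(y)$. It is invertible, being a tensor power of a $2\times2$ matrix with determinant $\rho\ne0$. Given $x$, the parties are independent, and one who uses $f$ outputs $1$ with probability $(1+Tf(x))/2$. Therefore
\begin{equation}\label{eq:psi}
\p_k(f)=\E[\psi(Tf)],\qquad\text{where}\quad
\psi(t)=\Big(\frac{1+t}{2}\Big)^k+\Big(\frac{1-t}{2}\Big)^k .
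\end{equation}
Note that $\psi$ is strictly convex on $[-1,1]$.

\subsection{Main results}

Our main result is a short proof of the structure theorem \cite[Theorem 1.4]{MO05}. The proof also identifies the symmetry that is needed.

\begin{theorem}\label{thm:general}
Let $\C$ be $\B_n$ or $\A_n$. For all $k$, $n$ and $\eps$, every maximizer of $\p(f_1,\ldots,f_k)$ over $f_1,\ldots,f_k\in\C$ has $f_1=\cdots=f_k=f$, with $f$ left-monotone up to symmetry. More precisely, $f$ is left-monotone once its coordinates are negated and permuted so that
\begin{equation}\label{eq:sorted}
\E[f(x)x_1]\ge\E[f(x)x_2]\ge\cdots\ge\E[f(x)x_n]\ge0 .
\end{equation}
\end{theorem}

The other four theorems of \cite{MO05} need only the first assertion, that the parties use the same function. We prove them too. The first two \cite[Theorems 1.3 and 1.6]{MO05} give cases in which one bit is best.

\begin{theorem}\label{thm:fourier}
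For $k=2,3$, the unique best protocol up to symmetry has all parties use $\maj1$. For every $k$, the same protocol is the unique maximizer, up to symmetry, of the expected number of agreeing pairs of parties.
\end{theorem}

\begin{theorem}\label{thm:maj1}
Fix $k$ and $n$. If $\eps$ is close enough to $0$ or to $1/2$, then the unique best protocol up to symmetry has all parties use $\maj1$.
\end{theorem}

With many parties, majority wins \cite[Theorem 1.5]{MO05}. Call a balanced function a \emph{tie-broken majority} if it equals $\sgn(x_1+\cdots+x_n)$ wherever the sum is nonzero. For odd $n$ the only such function is $\maj n$. For even $n$, Mossel and O'Donnell point to this class as a whole, and we determine which of its members is optimal.

\begin{theorem}\label{thm:majn}
Fix $n$ and $\eps$, and let $m$ be the largest odd integer with $m\le n$. For all large $k$, the unique best protocol up to symmetry has all parties use $\maj m$. Moreover, let
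\[
q=\P[\mathrm{Bin}(n,\eps)<n/2]+\tfrac12\P[\mathrm{Bin}(n,\eps)=n/2].
\]
As $k\to\infty$, a balanced $f$ has $\p_k(f)=\Theta(q^k)$ if it is a tie-broken majority up to symmetry, and $\p_k(f)=o(q^k)$ otherwise.
\end{theorem}

Finally, \cite[Theorem 1.7]{MO05} uses the Berry--Esseen theorem to show that majority on $O(k^{4.01/\rho^2})$ bits succeeds with probability $\Omega(k^{-2.01/\rho^2})$. A union bound gives a better exponent, $2\ln2<1.39$ in place of $2.01$, with far fewer bits.

\begin{theorem}\label{thm:poly}
Let $n$ be the least odd integer with $n\ge2\rho^{-2}\ln k$. Then
\[
\p_k(\maj n)\ge\tfrac14\,k^{-(2\ln2)/\rho^2}.
\]
\end{theorem}

Section~\ref{sec:general} contains the whole proof of Theorem~\ref{thm:general}. In Section~\ref{sec:fourier} we derive Theorems~\ref{thm:fourier} and~\ref{thm:maj1} from Parseval's identity. Section~\ref{sec:maj} treats Theorems~\ref{thm:majn} and~\ref{thm:poly}.

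\subsection{Results obtained since the original paper}

The closest later work is by Kumar and Courtade and by Li and M\'edard. For mutual information, Kumar and Courtade \cite[Lemma 1 and Theorem 2]{KC13} show that shifting in one coordinate does no harm, and then that shifting in two does no harm. In each case they express the noisy function as an explicit convex combination of the noisy versions of two oppositely shifted functions. Iteration then yields one shifted optimizer. Li and M\'edard \cite[Theorem 3.2 and the remarks after it]{LM21} extend the one-coordinate step to all convex functionals and shorten it by majorization, which yields one monotone optimizer. Javanmard, Mirrokni and Woodruff \cite[Lemma 4.4]{JMW26} track equality through the one-coordinate shifts, for the exponent $1/2$ in place of $k$. Li and M\'edard also use H\"older's inequality to show that the parties should use the same function when maximizing $\E\prod_if_i(y^i)$ \cite[Proposition 3.1]{LM21}. Our Proposition~\ref{prop:same} is a pointwise form of that argument.

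The inequality behind all these shifts, and behind our proof, is the two-point symmetrization of Baernstein and Taylor \cite{BT76}. Kindler, O'Donnell and Witmer \cite{KOW15} apply it to convex functionals of noise operators on the sphere. Comparing an optimizer with its reflection is a familiar way to use it in analysis (see \cite{BS00} for background). Ordering the variables as in (\ref{eq:sorted}) is standard in threshold logic \cite{W71}, and uncrossing two optimal solutions is standard in combinatorial optimization.

We claim none of these ideas. Our contribution is to combine them so that most of the earlier argument becomes unnecessary:
\begin{itemize}
\item One computation covers both kinds of shift. There is no list of restricted functions, and no mixing weight to calculate.
\item The symmetry is chosen at the start and the optimizer is never modified. There is no iteration, no termination argument and no equality case to follow.
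\item The same lines treat every optimizer, left-monotonicity and the antisymmetric class. The later arguments above would need additions to reach this full statement.
\end{itemize}

On the quantitative side, Mossel, O'Donnell, Regev, Steif and Sudakov \cite{MORSS06} showed that the best success probability for unbounded $n$ is $k^{1-1/\rho^2+o(1)}$. Theorem~\ref{thm:poly} does not reach this exponent; its merits are the short proof and the small $n$. Javanmard, Mirrokni and Woodruff \cite{JMW26} recently gave a computer-assisted proof that dictators are optimal for all $k\le9$. We use none of the results in this subsection.

\section{Convexity and reflection}\label{sec:general}

Let $\C$ be $\B_n$ or $\A_n$. We first reduce to a single function.

\begin{proposition}\label{prop:same}
Every maximizer of $\p(f_1,\ldots,f_k)$ over $f_1,\ldots,f_k\in\C$ has $f_1=\cdots=f_k$.
\end{proposition}

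\begin{proof}
Put $p_i=(1+Tf_i)/2$. By the inequality of arithmetic and geometric means,
\[
\p(f_1,\ldots,f_k)=\E\Big[\prod_ip_i+\prod_i(1-p_i)\Big]
\le\frac1k\sum_i\E\big[p_i^k+(1-p_i)^k\big]=\frac1k\sum_i\p_k(f_i).
\]
A maximizer must give equality, so $p_1=\cdots=p_k$ at every point. Since $T$ is invertible, the $f_i$ are equal.
\end{proof}

Now let $v$ be one of the vectors $e_i$ or $e_i-e_j$ with $i<j$, and let
\[
\sigma x=x-2\frac{\ip vx}{\ip vv}\,v
\]
be the reflection in the mirror $v^\perp$. It negates coordinate $i$ in the first case, and swaps coordinates $i$ and $j$ in the second. So $\sigma$ is a symmetry, and $\ip v{\sigma x}=-\ip vx$.

\begin{lemma}\label{lem:sign}
Let $u:\bits^n\to\R$ satisfy $u\circ\sigma=-u$. Suppose that $u(y)\ip vy$ is nonnegative for all $y$ and positive for some $y$. Then $\sgn Tu(x)=\sgn\ip vx$ for all $x$.
\end{lemma}

\begin{proof}
Pairing $y$ with $\sigma y$ gives $2Tu(x)=\sum_y\big[K(x,y)-K(x,\sigma y)\big]u(y)$. The bracket has the sign of $\ip xy-\ip x{\sigma y}=2\ip vx\ip vy/\ip vv$. Hence every term is zero or has the sign of $\ip vx$, and at least one term has that sign.
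\end{proof}

\begin{proposition}\label{prop:cross}
If $f$ maximizes $\p_k$ over $\C$, then $D(x)=\big(f(x)-f(\sigma x)\big)\ip vx$ does not take both positive and negative values.
\end{proposition}

\begin{proof}
Suppose that it does. Exchange the values of $f$ and $f\circ\sigma$ where $D$ is negative:
\[
(g,h)=\begin{cases}(f,\;f\circ\sigma)&\text{on }\{D\ge0\},\\ (f\circ\sigma,\;f)&\text{on }\{D<0\}.\end{cases}
\]
Since $D\circ\sigma=D$, both $g$ and $h$ are rearrangements of $f$, so they are balanced. If $f$ is antisymmetric, then $D(-x)=D(x)$, so they are antisymmetric too. Thus $g,h\in\C$.

Lemma~\ref{lem:sign} applies to $g-f$ and to $f-h$. Indeed, both change sign under $\sigma$, and their products with $\ip vx$ are $\max(-D,0)$ and $\max(D,0)$. So $Tf$ lies strictly between $Tg$ and $Th$ off the mirror, and equals both on the mirror. As $Tg+Th=Tf+T(f\circ\sigma)$, strict convexity gives
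\[
\psi(Tg)+\psi(Th)\ge\psi(Tf)+\psi\big(T(f\circ\sigma)\big),
\]
with strict inequality off the mirror. Taking expectations,
\[
\p_k(g)+\p_k(h)>\p_k(f)+\p_k(f\circ\sigma)=2\p_k(f),
\]
which contradicts the maximality of $f$.
\end{proof}

\begin{proof}[ (of Theorem~\ref{thm:general})]
By Proposition~\ref{prop:same}, the parties use a common $f$, which maximizes $\p_k$ over $\C$. Apply a symmetry so that (\ref{eq:sorted}) holds. Then for each of our vectors $v$ we have $\E[D]=2\E[f(x)\ip vx]\ge0$, and so $D\ge0$ everywhere by Proposition~\ref{prop:cross}. For $v=e_i$, this says that changing a $-1$ to a $1$ cannot decrease $f$. For $v=e_i-e_j$, it says that swapping a $1$ with a $-1$ to its left cannot decrease $f$.

These moves lead from $x$ to $y$ whenever $x\preceq_Ly$. Indeed, $y$ has at least as many $1$'s as $x$, and its $t$th $1$ is no further right than the $t$th $1$ of $x$. Move the $1$'s of $x$ to these positions, starting with the leftmost, and then create the remaining $1$'s of $y$. Hence $f(x)\le f(y)$.
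\end{proof}

\begin{remark}
Only the strict convexity of $\psi$ was used in Proposition~\ref{prop:cross}, and $g$ and $h$ have the same mean as $f$. So for any strictly convex $\psi$ on $[-1,1]$, every maximizer of $\E[\psi(Tf)]$ among Boolean functions of a given mean is left-monotone once (\ref{eq:sorted}) holds.
\end{remark}

\section{Fourier methods}\label{sec:fourier}

The arguments here are standard. The high- and low-noise expansions appear in \cite{MO05}, and in analytic form in \cite[Theorem 3.1]{LM21}; we need no isoperimetric theorem to exploit them.

Write $f=\sum_S\hat f(S)\chi_S$ with $\chi_S(x)=\prod_{i\in S}x_i$. The $\chi_S$ are orthonormal and $T\chi_S=\rho^{|S|}\chi_S$. For balanced $f$, let $W_j=\sum_{|S|=j}\hat f(S)^2$, so that $\sum_{j\ge1}W_j=1$.

\begin{lemma}\label{lem:dict}
A balanced $f$ has $W_1=1$ if and only if it is a dictator.
\end{lemma}

\begin{proof}
Dictators have $W_1=1$. Conversely, if $W_1=1$ then $f=\sum_ic_ix_i$ with $\sum_ic_i^2=1$. The maximum of $f$ is $\sum_i|c_i|$, so this sum is also $1$. Hence exactly one $c_i$ is nonzero.
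\end{proof}

By Proposition~\ref{prop:same}, it suffices from now on to compare $\p_k(f)$ over $f\in\B_n$. Expanding (\ref{eq:psi}) gives
\begin{equation}\label{eq:expand}
2^{k-1}\p_k(f)=1+\binom k2\sum_{j\ge1}\rho^{2j}W_j+\sum_{l\ge2}\binom k{2l}\E\big[(Tf)^{2l}\big].
\end{equation}

\begin{proof}[ (of Theorem~\ref{thm:fourier})]
For $k=2,3$ the last sum in (\ref{eq:expand}) vanishes. The middle term is largest exactly when $W_1=1$, that is, for dictators. For general $k$, apply the case $k=2$ to each pair of parties. All pairs attain their maximum exactly when everyone uses the same dictator.
\end{proof}

\begin{proof}[ (of Theorem~\ref{thm:maj1})]
As $\rho\to0$ we have $Tf=O(\rho)$, so (\ref{eq:expand}) gives
\[
2^{k-1}\p_k(f)=1+\binom k2\rho^2W_1+O(\rho^4).
\]
At $\rho=1$ we have $Tf=f$, $\psi(f)=1$ and $\psi'(f)=kf/2$. So the polynomial $\rho\mapsto\p_k(f)$ has value $1$ and derivative $\frac k2\sum_jjW_j$ there. Hence, as $\eps\to0$,
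\[
\p_k(f)=1-k\eps\sum_{j\ge1}jW_j+O(\eps^2).
\]
In both expansions, the first term that depends on $f$ is largest exactly when $W_1=1$. Since $\B_n$ is finite, Lemma~\ref{lem:dict} completes the proof.
\end{proof}

\section{Majorities}\label{sec:maj}

\subsection{Many parties, fixed $n$}

As in \cite{MO05}, for large $k$ only the most favorable source strings matter. We count these strings, which removes any need for monotonicity. Call $z\in\bits^n$ a \emph{center} of $f$ if $f(y)\ip zy\ge0$ for all $y$, and let $N(f)$ be the number of centers. A balanced $f$ has a center exactly when it is a tie-broken majority up to symmetry.

\begin{lemma}\label{lem:center}
For $f\in\B_n$ and fixed $\eps$, we have $\p_k(f)=2^{1-n}N(f)\,q^k+o(q^k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $p(x)=\sum_{y:f(y)=1}K(x,y)$. This sum runs over half of the cube, and $K(x,y)$ increases strictly with $\ip xy$. So $p(x)$ is largest exactly when $f^{-1}(1)$ contains every $y$ with $\ip xy>0$ and no $y$ with $\ip xy<0$. That is, $p(x)\le q$, with equality exactly when $x$ is a center. Applying this to $-f$ gives $1-p(x)\le q$, with equality exactly when $-x$ is a center of $f$. Now use $\p_k(f)=2^{-n}\sum_x\big(p(x)^k+(1-p(x))^k\big)$.
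\end{proof}

\begin{proof}[ (of Theorem~\ref{thm:majn})]
Lemma~\ref{lem:center} gives the asymptotics. Since $\B_n$ is finite, it remains to show that $\maj m$ is the unique maximizer of $N$ up to symmetry.

Suppose that $z,z'$ are centers of $f$ at Hamming distance $d\ge1$. Let $y$ agree with $z$ where $z$ and $z'$ differ. Choose its other $n-d$ coordinates so that they contribute $a\in\{0,1\}$ to $\ip zy$. Then $\ip zy=a+d>0$, so $f(y)=1$, and therefore $\ip{z'}y=a-d\ge0$. Thus $a=d=1$, and $n$ is even.

For odd $n$ we conclude that $N(f)\le1$, with equality exactly for $\maj n$ up to symmetry. For even $n$, any two centers are adjacent, so $N(f)\le2$. If $z,z'$ are two centers, then $f(y)\ip{z+z'}y\ge0$ for all $y$. Here $\ip{z+z'}y$ is twice a signed sum of $n-1$ coordinates of $y$, which never vanishes. So $f$ is $\maj{n-1}$ up to symmetry. Conversely, $\maj{n-1}$ has the two centers $(1,\ldots,1,\pm1)$.
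\end{proof}

\subsection{Many parties, $n$ of order $\log k$}

Here it is enough to consider the two constant source strings.

\begin{proof}[ (of Theorem~\ref{thm:poly})]
With probability $2^{1-n}$, all bits of the source are equal. In that case a party using $\maj n$ outputs this common bit unless more than $n/2$ of its bits are flipped. There are $2^{n-1}$ such error patterns, each of probability at most $(\eps(1-\eps))^{n/2}$. Since $4\eps(1-\eps)=1-\rho^2$, a given party errs with probability at most
\[
\tfrac12(1-\rho^2)^{n/2}\le\tfrac12e^{-\rho^2n/2}\le\frac1{2k}.
\]
By the union bound, no party errs with probability at least $1/2$. Hence $\p_k(\maj n)\ge2^{-n}$, and the theorem follows from $n<2\rho^{-2}\ln k+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT76} A.~Baernstein II and B.~A. Taylor. Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. \emph{Duke Math. J.} 43 (1976), 245--268.

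\bibitem{BS00} F.~Brock and A.~Yu. Solynin. An approach to symmetrization via polarization. \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{JMW26} A.~Javanmard, V.~Mirrokni and D.~P. Woodruff. A proof of the symmetric $q$-stability conjecture for Boolean functions on $[1/2,9]$. arXiv:2612.11578, 2026.

\bibitem{KOW15} G.~Kindler, R.~O'Donnell and D.~Witmer. Continuous analogues of the Most Informative Function problem. arXiv:1506.03167, 2015.

\bibitem{KC13} G.~R. Kumar and T.~A. Courtade. Which Boolean functions are most informative? arXiv:1302.2512, 2013.

\bibitem{LM21} J.~Li and M.~M\'edard. Boolean functions: noise stability, non-interactive correlation distillation, and mutual information. \emph{IEEE Trans. Inform. Theory} 67 (2021), 778--789. arXiv:1801.04462.

\bibitem{MO05} E.~Mossel and R.~O'Donnell. Coin flipping from a cosmic source: On error correction of truly random bits. \emph{Random Structures Algorithms} 26 (2005), 418--436. arXiv:math/0406504.

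\bibitem{MORSS06} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif and B.~Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154 (2006), 299--336.

\bibitem{W71} R.~O. Winder. Chow parameters in threshold logic. \emph{J. ACM} 18 (1971), 265--289.

\end{thebibliography}
\end{document}
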